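\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\newcommand{\sss}{S^2\times S^2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sym}{\mathfrak{S}}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Exotic $4$-manifolds and exotically knotted surfaces]{Exotic $4$-manifolds as branched covers\\ along exotically knotted surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every exotic pair of closed simply-connected $4$-manifolds arises by taking simple $5$-fold covers of $S^4$ branched along two topologically isotopic smooth surfaces. The surfaces determine the covers, and the number of trivial handles needed to make them smoothly isotopic equals the number of $\sss$ summands needed to make the $4$-manifolds diffeomorphic. (In one case, involving definite manifolds, the two numbers may differ by one.) The same holds for connected surfaces in connected sums of $S^1\times S^3$. Wall's stabilization problem is therefore contained in the stabilization problem for connected surfaces in $4$-manifolds with no second homology.
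\end{abstract}

\maketitle

\section{Introduction}

Two smooth $4$-manifolds form an \emph{exotic pair} if they are homeomorphic and not diffeomorphic. Likewise, two smooth surfaces in a $4$-manifold are \emph{exotically knotted} if a topological isotopy takes one to the other and no smooth isotopy does. All $4$-manifolds in this paper are oriented, and homeomorphisms and diffeomorphisms between them preserve orientation. Surfaces may be disconnected or non-orientable.

Each kind of exotic behavior has a natural measure. For an exotic pair of closed simply-connected $4$-manifolds, let $s(X_0,X_1)$ be the least $m$ such that
\[X_0\,\#\,m(\sss)\cong X_1\,\#\,m(\sss).\]
Wall showed that this number is finite \cite{Wall2}, and it is an old open problem whether it is always $1$, or even bounded. A \emph{standard stabilization} of a surface is its connected sum with a small unknotted torus. Let $d(\Sigma_0,\Sigma_1)$ be the least $m$ such that $\Sigma_0$ and $\Sigma_1$ can be made smoothly isotopic by $m$ standard stabilizations of each. Baykur and Sunukjian \cite{BS} found that $d=1$ for the constructions of exotic knottings known at the time, and asked whether this always holds in closed simply-connected $4$-manifolds.

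They also observed that a standard stabilization adds a copy of $\sss$ to the double branched cover. This relates the two problems whenever an exotic pair happens to consist of double covers along exotically knotted surfaces. We show that, with five sheets, \emph{every} exotic pair comes from an exotic knotting in $S^4$, and that the two measures can be made to agree. Call a pair \emph{exceptional} if it is definite, $b_2\ge 9$, and $s(X_0,X_1)=1$.

\begin{thm}\label{main1}
For any exotic pair $X_0,X_1$ of closed simply-connected $4$-manifolds, there are closed smooth surfaces $\Sigma_0,\Sigma_1\subset S^4$ such that:
\begin{enumerate}
\item $\Sigma_0$ and $\Sigma_1$ are topologically isotopic;
\item $S^4$ has exactly one simply-connected simple $5$-fold cover branched along $\Sigma_i$, and this cover is diffeomorphic to $X_i$;
\item $d(\Sigma_0,\Sigma_1)=s(X_0,X_1)$, unless the pair is exceptional, in which case $d(\Sigma_0,\Sigma_1)$ is $1$ or $2$.
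\end{enumerate}
\end{thm}

\noindent Iori and Piergallini \cite{IP} proved that each closed $4$-manifold is a simple $5$-fold cover of $S^4$ along an embedded surface, but their construction gives no relation between the branch surfaces of homeomorphic manifolds. Particular exotic pairs with suitable involutions have been realized as double covers along topologically isotopic surfaces, starting with Finashin, Kreck and Viro \cite{FKV}; see also \cite{LLP}, and \cite{Hayden} for examples in the $4$-ball. Theorem~\ref{main1} needs no symmetry and no knowledge of how the pair was constructed. It applies, for instance, to homotopy $4$-spheres, and its proof uses no gauge theory.

For disconnected surfaces, $d$ can be large for an uninteresting reason: in a split union of Miyazawa's exotic projective planes \cite{Miyazawa}, each component needs its own handle. Our second theorem provides connected surfaces. Write $Z_k=\#k(S^1\times S^3)$, with $Z_0=S^4$.

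\begin{thm}\label{main2}
For $X_0,X_1$ as above, there are $k\geq 0$ and closed \emph{connected} smooth surfaces $\Sigma_0,\Sigma_1\subset Z_k$ which satisfy \textup{(1)} and \textup{(3)}. Exactly one simple $5$-fold cover of $Z_k$ branched along $\Sigma_i$ induces an isomorphism of fundamental groups, and it is diffeomorphic to $X_i\,\#\,Z_k$.
\end{thm}

\begin{cor}\label{cor}
Fix $m\geq 1$.
\begin{enumerate}
\item If $d\le m$ for all exotically knotted pairs of connected surfaces in the manifolds $Z_k$, then $s\le m$ for all exotic pairs of closed simply-connected $4$-manifolds. In particular, if one handle is always enough for these surfaces, then one $\sss$ is always enough in Wall's theorem.
\item If all exotically knotted pairs in $S^4$ become smoothly isotopic in $\#m(\sss)$, then $s\le 5m$ for all exotic pairs of closed simply-connected $4$-manifolds.
\end{enumerate}
\end{cor}

The question of Baykur and Sunukjian is now known to have a negative answer in general. Auckly \cite{Auckly} showed that $d$ is unbounded for homologically essential surfaces in suitable closed manifolds, and Guth \cite{Guth} showed the same for disks in the $4$-ball. In the presence of boundary, one copy of $\sss$ is not enough either for $4$-manifolds \cite{Kang} or for surfaces in them \cite{HKM}. None of these examples is a closed null-homologous surface in a closed manifold, and to our knowledge both hypotheses of Corollary~\ref{cor} are open, even for $m=1$. We do not decide them, nor Wall's problem. What we show is that a proof of the first for $m=1$ would solve Wall's problem, while any counterexample to Wall's problem would give one for connected surfaces.

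The main step is to give an involution to a neighborhood of the spheres in the middle level of an $h$-cobordism. We pair each Casson tower there with a copy of itself placed inside an honest Whitney handle. The quotient then carries a surface which can be compressed in two ways, and the towers show that the two results are topologically isotopic. The idea of letting an involution permute Casson handles goes back to Gompf's description of certain exotic $\mathbb{R}^4$s as branched covers \cite{Gompf1,Gompf2}. We extend the cover to the whole manifold by a theorem of Piergallini and Zuddas \cite{PZ}. Finally we remove all competing covers by enlarging the knot group, a step similar in spirit to the removal of boundary symmetries in \cite{AR}.

A simple $5$-fold cover $X$ of $S^4$ along $\Sigma$ has $\chi(X)=10-\chi(\Sigma)$, so the surfaces in Theorem~\ref{main1} cannot be connected when $b_2(X_i)<6$. We are left with:

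\begin{question}
Can the surfaces in Theorem~\ref{main1} be chosen to be connected when $b_2^+(X_i)$ and $b_2^-(X_i)$ exceed a universal constant?
\end{question}

In Section~2 we reduce both theorems to finding one branch surface with two suitable systems of compressing disks. In Section~3 we construct such a surface for an arbitrary exotic pair.

\section{Stabilizations and branched covers}

Let $\Sigma$ be a closed surface in a closed connected $4$-manifold $Z$. In this section a \emph{cover along $\Sigma$} is a connected simple $5$-fold branched cover $Y\to Z$. Equivalently, it is a conjugacy class of homomorphisms $\rho\colon\pi_1(Z\setminus\Sigma)\to\Sym_5$ which have transitive image and send every meridian to a transposition. The cover is \emph{$\pi_1$-preserving} if $\pi_1(Y)\to\pi_1(Z)$ is an isomorphism.

\subsection{Compressing a surface in two ways} \

We first record the effect of stabilization on covers.

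\begin{lemma}\label{l:stab}
The covers along $\Sigma$ correspond bijectively to the covers along a standard stabilization of $\Sigma$, with $Y$ corresponding to $Y\#(\sss)$. They also correspond bijectively to the covers of $Z\#(\sss)$ along $\Sigma$, with $Y$ corresponding to $Y\#5(\sss)$. Both bijections match the $\pi_1$-preserving covers.
\end{lemma}

\begin{proof}
Neither operation changes the group of the complement, its meridians, or its map to $\pi_1(Z)$. Over a small ball centered on $\Sigma$, a cover consists of a double branched cover and three trivial sheets, and the double cover of $S^4$ along the unknotted torus is $\sss$. Over a ball disjoint from $\Sigma$, it consists of five trivial sheets.
\end{proof}

A \emph{compressing disk} for $\Sigma$ is the core of a smooth $3$-dimensional $2$-handle $D^2\times[-1,1]\subset Z$ which meets $\Sigma$, normally, in exactly $\partial D^2\times[-1,1]$. Given a system $a=(a_1,\dots,a_n)$ of disjoint compressing disks, let $\Sigma_a$ be the surface obtained by surgery along these handles. It agrees with $\Sigma$ outside an arbitrarily small neighborhood of $a$.

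We call two such systems $a$ and $b$ \emph{topologically dual} if:
\begin{itemize}
\item $\partial a_i$ and $\partial b_j$ are disjoint for $i\ne j$, while $\partial a_i$ and $\partial b_i$ cross at a single point, where the disks leave $\Sigma$ in opposite normal directions;
\item the other points of $a\cap b$ are transverse interior intersections, and they are paired by disjoint, topologically flat, framed Whitney disks which miss $\Sigma$ and whose interiors miss $a\cup b$.
\end{itemize}
The union of $a$, $b$ and the Whitney disks will be called the \emph{support}. The same definitions apply to properly embedded surfaces.

\begin{lemma}\label{l:dual}
If $a$ and $b$ are topologically dual systems of $n$ disks, then $\Sigma_a$ and $\Sigma_b$ are topologically isotopic. Moreover, $\Sigma$ is smoothly isotopic to an $n$-fold standard stabilization of each of them.
\end{lemma}

\begin{proof}
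The Whitney moves give a homeomorphism $g$ of $Z$, isotopic to the identity and equal to it near $\Sigma$, such that $g(b)$ has no interior intersections with $a$. Let $U_i\subset\Sigma$ be a regular neighborhood of $\partial a_i\cup\partial b_i$, which is a punctured torus. Let $O_i$ be the union of a thin normal disk bundle over $U_i$, a thin tubular neighborhood of $a_i$, and the image under $g$ of a thin tubular neighborhood of $b_i$. The $O_i$ are disjoint.

Trivialize the disk bundle so that both disks leave $U_i$ in constant directions. Then $O_i$ is homeomorphic to $U_i\times D^2$ with $2$-handles attached along $\partial a_i\times\{1\}$ and $\partial b_i\times\{-1\}$, with the framings given by $U_i$. This is the same description as for the Heegaard torus in $S^3\subset S^4$ and its two meridian disks. So $O_i$ is a topological $4$-ball, in which $\Sigma_a\cap O_i$ and $g(\Sigma_b)\cap O_i$ are unknotted disks, isotopic rel boundary. This proves the first statement.

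In the smooth open manifold $\Int O_i$, the surface $\Sigma_a$ is a smooth disk whose complement has fundamental group $\Z$, generated by a meridian. There $\Sigma$ is obtained from $\Sigma_a$ by attaching one orientation-compatible $1$-handle. Such a handle is determined up to smooth isotopy by the homotopy class of its core, so it is trivial when the group is generated by a meridian; see \cite{Boyle} and the proof of \cite[Lemma~3]{BS}. Hence $\Sigma$ is an $n$-fold standard stabilization of $\Sigma_a$. For $\Sigma_b$, argue in the same way in $g^{-1}(\Int O_i)$.
\end{proof}

A neighborhood of $a_i$ is a $4$-ball meeting $\Sigma$ in two trivial disks joined by a tube. The complement of this annulus has group $\Z$. Over the ball, any cover $Y$ along $\Sigma$ thus consists of three trivial sheets and a double cover $S^2\times D^2$, whose core sphere lies over $a_i$. Compressing replaces $S^2\times D^2$ by the double cover along two trivial disks, which is $B^3\times S^1$. So $Y$ \emph{induces} a cover along $\Sigma_a$, obtained from $Y$ by surgery on the spheres lying over $a$.

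An \emph{$n$-presentation} of $(X_0,X_1)$ over $Z_k$ consists of a surface $\Sigma\subset Z_k$, two topologically dual systems $a,b$ of $n$ compressing disks, and a cover along $\Sigma$, such that:
\begin{itemize}
\item the induced covers along $\Sigma_a$ and $\Sigma_b$ are diffeomorphic to $X_0\#Z_k$ and $X_1\#Z_k$;
\item all three covers are $\pi_1$-preserving.
\end{itemize}
We will modify presentations away from the support, where the three surfaces and their covers agree. The support is compact and $2$-dimensional, so it separates no connected open set. Smooth arcs and loops can therefore be chosen to avoid it.

\subsection{Connecting the branch surface} \

Tubing two components of the branch surface together would stabilize the cover, and so destroy what we wish to measure. We add $1$-handles to the base instead.

\begin{lemma}\label{l:conn}
If $(X_0,X_1)$ has an $n$-presentation over $S^4$, then it has one over some $Z_k$ in which $\Sigma$ is connected.
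\end{lemma}

\begin{proof}
Let $C_0,\dots,C_k$ be the components of $\Sigma\subset S^4$. The monodromy group is transitive and generated by transpositions, so it is $\Sym_5$. Hence a base point can be joined to any given component by an arc whose associated meridian has any given transposition as its monodromy. Take four such arcs, with monodromies $(12),(23),(34),(45)$, the first of which ends on $C_j$. A regular neighborhood of their union is a ball which meets $\Sigma$ as in the model $(D^2,4\text{ points})\times D^2$, and whose preimage is a single $4$-ball. Call this a ball of type $j$. Reflection in the second factor shows that any two such balls are related by an orientation-reversing identification which respects the four disks and their monodromies.

Choose $2k$ disjoint balls away from the support: one of type $j$ and one of type $0$ for each $j=1,\dots,k$. Remove their interiors and identify their boundaries in pairs. The base becomes $Z_k$, and each $C_j$ is joined to $C_0$. Each of the three simply-connected covers $Y$ undergoes the same operation and becomes $Y\#Z_k$. Its $k$ new $1$-handles lie over those of the base, so it is $\pi_1$-preserving.
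\end{proof}

\subsection{Making the cover unique} \

A smooth isotopy between stabilized surfaces need not respect the chosen monodromies. To obtain a lower bound on $d$, we must single out our cover among all others.

\begin{lemma}\label{l:unique}
If $(X_0,X_1)$ has an $n$-presentation over $Z_k$, then it has one in which the given cover is the only $\pi_1$-preserving cover along $\Sigma$. The number of components of $\Sigma$ is unchanged.
\end{lemma}

\begin{proof}
Let $\pi=\pi_1(Z_k\setminus\Sigma)$, and let $\rho$ be the monodromy. The meridians generate the kernel of $\pi\to\pi_1(Z_k)$. This kernel acts transitively on the sheets, since otherwise the cover would factor through a nontrivial unbranched cover. Its image under $\rho$ is therefore $\Sym_5$, and the map
\[\pi\longrightarrow \Sym_5\times\pi_1(Z_k)\]
is onto. The target is finitely presented, so the kernel is normally generated by finitely many disjoint smooth circles $\eta_1,\dots,\eta_q$. We choose them away from the support.

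Let $E_K$ be the exterior of the spun $(7,11)$-torus knot. It has boundary $S^1\times S^2$ and group $\langle x,y\mid x^7=y^{11}\rangle$, and every way of filling it with $D^2\times S^2$ gives $S^4$ \cite{Gluck}. A null-homotopic circle in a $4$-manifold can be isotoped into a ball. Replacing its neighborhood $S^1\times B^3$ by $E_K$ therefore amounts to a connected sum with $S^4$. The complement of the neighborhood carries the fundamental group isomorphically, both before and after the replacement.

Make this replacement along every $\eta_j$, and extend the monodromy trivially over the copies of $E_K$. The base is still $Z_k$. In each of the three covers, $\eta_j$ lifts to five circles, which are null-homotopic because the cover is $\pi_1$-preserving. So the covers keep their diffeomorphism types and remain $\pi_1$-preserving. We have a new $n$-presentation.

Now let $Y'\to Z_k$ be any $\pi_1$-preserving cover along the new surface, with monodromy $\rho'$.

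\medskip
\noindent\textit{Claim: $\rho'$ is trivial on each copy of $\pi_1(E_K)$.}
\medskip

Granting this, $\rho'$ factors through $\pi/\langle\!\langle\eta_1,\dots,\eta_q\rangle\!\rangle=\Sym_5\times\pi_1(Z_k)$. Its restriction to $\Sym_5$ sends transpositions to transpositions, so it is either an automorphism or has image generated by one transposition. In the second case the whole image of $\rho'$ centralizes that transposition and is not transitive. So the restriction is an automorphism, necessarily inner. The factor $\pi_1(Z_k)$ then maps to the center of $\Sym_5$, which is trivial. Thus $Y'$ is the given cover.

To prove the claim, note that the orders of $\rho'(x)$ and $\rho'(y)$ are prime to $77$. Both are therefore powers of $\rho'(x^7)=\rho'(y^{11})$, and $\rho'(\pi_1E_K)$ is cyclic. If it is nontrivial, some component $\widetilde E$ of the preimage of $E_K$ is an $r$-fold cyclic cover with $2\le r\le5$, and $\partial\widetilde E$ is connected. The group $\pi_1(\widetilde E/\partial\widetilde E)$ is that of the Brieskorn sphere $\Sigma(r,7,11)$, and is nontrivial. The surjection from $\pi_1(\widetilde E)$ onto this group factors through $\pi_1(Y')$, by collapsing the complement of $\widetilde E$. So $\pi_1(\widetilde E)$ has nontrivial image in $\pi_1(Y')$. Its image in $\pi_1(Z_k)$ is trivial, since $\pi_1(E_K)$ is normally generated by a parallel of $\eta_j$. This contradicts the assumption on $Y'$.
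\end{proof}

\begin{prop}\label{p:distance}
For an $n$-presentation as in Lemma~\ref{l:unique}, the surfaces $\Sigma_a$ and $\Sigma_b$ are topologically isotopic, each has exactly one $\pi_1$-preserving cover, and
\[s(X_0,X_1)\le d(\Sigma_a,\Sigma_b)\le n.\]
\end{prop}

\begin{proof}
Everything but the first inequality follows from Lemmas~\ref{l:stab} and~\ref{l:dual}. Suppose the surfaces become smoothly isotopic after $m$ standard stabilizations. By Lemma~\ref{l:stab}, each stabilized surface has exactly one $\pi_1$-preserving cover, namely $Y_i\#Z_k$, where $Y_i=X_i\#m(\sss)$. Hence $Y_0\#Z_k\cong Y_1\#Z_k$.

The summand $Z_k$ can be cancelled. Indeed, the Nielsen generators of the automorphism group of $\pi_1(Z_k)$ are realized by diffeomorphisms of $Z_k$ fixing a ball, obtained by permuting, inverting and sliding its $1$-handles. Also, homotopic links of circles in a $4$-manifold are isotopic. So we may assume that the diffeomorphism takes the $k$ standard circles $S^1\times pt$ to the standard circles. Surgery on these circles gives $Y_i$ for any choice of framings, so $Y_0\cong Y_1$.
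\end{proof}

\section{Which exotic pairs arise?}

We now show that all of them do. Fix an exotic pair $X_0,X_1$ of closed simply-connected $4$-manifolds. Put $n=2$ if the pair is exceptional, and $n=s(X_0,X_1)$ otherwise. We will construct an $n$-presentation over $S^4$.

\subsection{Spheres and Casson towers} \

Let $M=X_0\#n(\sss)$. Wall \cite[Theorem~2]{Wall1} proved that if $X$ is closed and simply-connected, and is either indefinite or has $b_2\le8$, then every automorphism of the intersection form of $X\#(\sss)$ is induced by a diffeomorphism. By our choice of $n$, this applies to $M$. So there is a diffeomorphism $X_1\#n(\sss)\to M$ which is the identity on the homology of the $\sss$ summands.

Let $A=(A_1,\dots,A_n)$ be the spheres $S^2\times pt$ in $M$, and let $B=(B_1,\dots,B_n)$ be the images of the spheres $pt\times S^2$ of $X_1\#n(\sss)$. Each system consists of disjoint spheres of square zero and has simply-connected complement, and $A_i\cdot B_j=\delta_{ij}$. Surgery on $A$ gives $X_0$, and surgery on $B$ gives $X_1$.

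We use the following facts from the work of Casson \cite{Casson} and Freedman \cite{Freedman}; see also \cite[Section~9.3]{GS}.
\begin{enumerate}
\item[(C1)] After an isotopy of $B$, the systems are transverse, and all their intersections, apart from one positive point of each $A_i\cap B_i$, are grouped into pairs of opposite sign with disjoint Whitney circles. These circles, pushed to the boundary of a regular neighborhood of $A\cup B$ and given the Whitney framing, are the attaching circles of disjoint Casson towers of height $7$ in the complement of the neighborhood \cite[Lecture~III]{Casson}.
\item[(C2)] Let $\widehat T$ be a tower of height $7$, and let $T$ be its first six stages. Then $T$ is homotopy equivalent to a wedge of circles, its attaching circle is null-homotopic in $T$, and $\pi_1(T)\to\pi_1(\widehat T)$ is trivial.
\item[(C3)] $\widehat T$ embeds smoothly in the standard $2$-handle with the same framed attaching circle, in such a way that the $2$-handle is obtained from $T$ by attaching $2$-handles.
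\item[(C4)] The framed attaching circle bounds a topologically flat framed disk in $T$ \cite[Theorems~1.1 and~4.4]{Freedman}; see also \cite[Theorem~A]{CP}.
\end{enumerate}

\subsection{A symmetric neighborhood of the spheres} \

\begin{prop}\label{p:local}
After an isotopy of $B$, there is a compact codimension zero submanifold $W\subset M$ which is a double cover of the $4$-ball, branched along a properly embedded surface $F$ with $\partial F\ne\emptyset$, such that $A$ and $B$ are the preimages of two topologically dual systems of compressing disks for $F$.
\end{prop}

\begin{proof}
Put $B$ in the position given by (C1). Let $m_{ij}$ be the number of pairs in $A_i\cap B_j$, and index all the pairs by $r$, with towers $T_r\subset\widehat T_r$. We will build a branched double cover $N\to Q$, embed $N$ in $M$, and then enlarge $Q$ to a ball.

\medskip
\noindent\textit{Step 1: The model.}
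Let $F_0\subset S^3\subset S^4$ be the Heegaard surface of genus $n$, with its standard dual meridian disks $a_i$ and $b_i$. For each pair $r$ in $A_i\cap B_j$, make a finger move of $b_j$ through $a_i$, away from $F_0$. We keep the name $b_j$ for the new disk. Each move creates two interior intersections with a smooth framed Whitney disk $w_r$. Join $\partial a_i$ to $\partial a_{i+1}$, for $1\le i<n$, by disjoint arcs in $F_0$ which otherwise miss the disks.

Let $\overline P$ be a regular neighborhood, in the pair $(S^4,F_0)$, of the union of $a$, $b$ and these arcs. Let $h_r$ be the $2$-handle attached to $\overline P$ with core in $w_r$. It is disjoint from $F_0$. Use (C3) to place a copy of $T_r\subset\widehat T_r$ in $h_r$, and put
\[Q=\overline P\cup\bigcup_r T_r\ \subset\ \widehat Q=\overline P\cup\bigcup_r\widehat T_r\ \subset\ R=\overline P\cup\bigcup_r h_r,\qquad F_1=F_0\cap\overline P.\]
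By (C4), $a$ and $b$ are topologically dual for $F_1$ inside $Q$.

The double cover of $S^4$ along $F_0$ is $\#n(\sss)$. Let $\iota$ be its deck transformation, and let $P\subset N\subset\widehat N$ be the preimages of $\overline P\subset Q\subset\widehat Q$. The unique spin structure on $\#n(\sss)$ restricts to an $\iota$-invariant spin structure $\mathfrak s$ on $\widehat N$. The preimages $\widetilde A_i,\widetilde B_j$ of $a_i,b_j$ are transverse spheres of square zero. They meet in $2m_{ij}$ Whitney pairs, and in one further point when $i=j$; we orient them so that this point is positive. Thus $P$ is a plumbing of these spheres with $n-1$ extra $1$-handles. Each $T_r\subset \widehat T_r\subset h_r$ has two disjoint lifts, which we mark with superscripts $\pm$.

\medskip
\noindent\textit{Step 2: Homology of the model.}
The space $\overline P$ is homotopy equivalent to a graph with one vertex for each disk, and one edge for each intersection point and each connecting arc. The $n$ boundary intersections and the $n-1$ arcs form a maximal tree. So $H_1(\overline P)$ has a basis indexed by the interior intersections, and the Whitney circle $\omega_r$ is the difference of the two basis elements in the pair $r$. By (C2) and the Mayer--Vietoris sequence,
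\[H_1(Q)=H_1(\overline P)/\langle\omega_r\rangle\ \oplus\ \bigoplus_r H_1(T_r).\]
Draw a small circle in $a$ around the Whitney arc of the pair $r$, and let $J_r\subset\overline P$ be the normal disk bundle of $a$ over it. This is a properly embedded solid torus, disjoint from $F_1$, from $b$ and from the towers. Intersection with the $J_r$ gives a basis for the dual of the first summand.

The same computation applies to $N$, with the two lifts $J_r^\pm$ of each $J_r$ and the towers $T_r^\pm$. It shows that $H_1(N)$ is free. The Whitney circles are independent in $H_1(P)$, so it also shows that $H_2(N)$ has the $2n$ spheres as a basis, and that $H_3(N)=0$.

We have found generators of $H^1(Q)$, each supported near some $J_r$ or in some $T_r$. The cover is trivial over these sets, so each generator can be lifted to one sheet and extended by zero. Consequently:
\begin{itemize}
\item[$(*)$] For every $\xi\in H^1(Q)$ there is $u\in H^1(N)$ such that $u(\tilde c)=\xi(c)$ whenever $c$ is an oriented loop in $Q\setminus F_1$ and $\tilde c$ is its full preimage.
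\end{itemize}

\medskip
\noindent\textit{Step 3: Embedding the model in $M$.}
For each pair $r$ in $A_i\cap B_j$, make one more finger move of $B_j$ through $A_i$, along an arc missing the towers. Call the original pair $r^+$ and the new pair $r^-$. The new pairs have disjoint smooth framed Whitney disks, which miss the towers. Now $A\cup B$ has the same pattern of signed intersections and Whitney arcs as $\widetilde A\cup\widetilde B$.

The Whitney arcs on each sphere are disjoint, so there are orientation-preserving diffeomorphisms $\widetilde A_i\to A_i$ and $\widetilde B_j\to B_j$ matching the points and arcs. Near the intersection points, the plumbing coordinates extend these to isomorphisms of oriented normal bundles. The isomorphisms extend over the spheres, since all Euler numbers are zero.

The collar of a Whitney circle defines a section of the normal circle bundle over each of its two arcs, and the sections on the two sides already correspond near the endpoints. We make them correspond everywhere by rotating the fibers through $2\pi f$, where $f$ is a suitable real function on the sphere which is integer-valued near the intersection points. This identifies the two plumbings together with their Whitney circles. It also matches the Whitney framings, which are determined by the spheres and the collars.

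Extend the identification by sending $\widehat T_r^+$ to the original tower $\widehat T_r\subset M$, and by sending $h_r^-\supset\widehat T_r^-$ to the $2$-handle around the new Whitney disk. The complement of the image is connected, so we can extend over the $n-1$ extra $1$-handles as well. We obtain an orientation-preserving embedding $e\colon\widehat N\to M$ taking $\widetilde A,\widetilde B$ to $A,B$.

\medskip
\noindent\textit{Claim: If $M$ is spin, we can alter $e|_N$ so that it pulls the spin structure of $M$ back to $\mathfrak s$.}
\medskip

The two spin structures differ by a class in $H^1(\widehat N;\Z_2)$. By (C2), its restriction to $N$ vanishes on every $H_1(T_r^\pm)$. By Step~2, the restriction is then dual to a union of some of the $J_r^\pm$. On a collar $J_r^\pm\times[0,1]=S^1\times D^2\times[0,1]$, consider the twist
\[(\theta,z,t)\longmapsto(\theta,\exp(2\pi it)\,z,t).\]
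Extended by the identity, it is a diffeomorphism of $N$ which fixes the spheres. It changes the framing of an arc crossing $J_r^\pm$ by one full rotation, so it changes each spin structure by the class dual to $J_r^\pm$. Precomposing $e|_N$ with the appropriate twists proves the claim.

From now on we regard $N$ as a submanifold of $M$, and set $E=M\setminus\Int N$. The classes of $A$ and $B$ span a unimodular summand of $H_2(M)$, so $H^2(M)\to H^2(N)$ is onto. Hence $H_1(E)\cong H^3(M,N)=0$. Also $E$ is connected, as $H^3(N)=0$.

\medskip
\noindent\textit{Step 4: Completing the base to a ball.}
The manifold $R$ is a regular neighborhood of the union of $a$, $b$, the connecting arcs and the $w_r$. This complex collapses to a graph: first collapse each $a_i$ and $b_j$ from its free boundary onto a tree containing its Whitney arcs and attaching points, and then collapse each $w_r$ from a Whitney arc. So $R$ is a $1$-handlebody, and it becomes a $4$-ball $\mathbb B$ when we abstractly attach cancelling $2$-handles, with any framings.

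By (C3), $R$ is itself obtained from $Q$ by attaching $2$-handles, which miss $F_1$. Isotope the cancelling circles in $\partial R$ off these handles and off $\partial F_1$. After pushing a circle once across $\partial F_1$ if necessary, we may assume that each has trivial monodromy. Altogether, $\mathbb B$ is obtained from $Q$ by attaching $2$-handles along a framed link $c_1,\dots,c_p$ in $\partial Q\setminus\partial F_1$. Each $c_l$ lifts to two framed circles $c_l^\pm\subset\partial N$, exchanged by $\iota$. We orient $c_l$ and lift the orientation. Since $\mathbb B$ is a ball, the $c_l$ form a basis of $H_1(Q)$.

\medskip
\noindent\textit{Claim: There are disjoint connected oriented surfaces $G_l\subset E$, with $\partial G_l=c_l^+\cup c_l^-$, over which the framings of these circles extend.}
\medskip

Since $H_1(E)=0$, there are oriented surfaces $G_l$ with these boundaries. The intersection numbers $G_l\cdot G_{l'}$ are defined, using the boundary framings when $l=l'$.

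We first arrange that each $G_l\cdot G_l$ is even. If $M$ is spin, the parity of this number is that of the number of framed boundary circles which inherit the non-bounding spin structure. The circles $c_l^+$ and $c_l^-$ are of the same type, since $\mathfrak s$ is $\iota$-invariant, so the parity is even. If $M$ is not spin, the orthogonal complement of $A$ and $B$ in $H_2(M)$ contains a class of odd square. This class comes from $H_2(E)$, by the exact sequence $H_2(E)\to H_2(M)\to H^2(N)$. Adding it to $G_l$ changes the parity.

By $(*)$, there are $u_l\in H^1(N)$ with $u_l(c_{l'}^++c_{l'}^-)=\delta_{ll'}$. The Poincar\'e duals of their restrictions to $\partial N=\partial E$, suitably oriented, give classes $t_l\in H_2(E)$ with
\[t_l\cdot G_{l'}=\delta_{ll'},\qquad t_l\cdot t_{l'}=0.\]
Replace the relative classes $G_l$, simultaneously, by
\[G_l-\tfrac12(G_l\cdot G_l)\,t_l-\sum_{l'<l}(G_l\cdot G_{l'})\,t_{l'}.\]
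All the intersection numbers now vanish. Represent the new classes by connected embedded surfaces, and remove the intersections between different surfaces in pairs of opposite sign by tubing. The normal Euler number of $G_l$ relative to the boundary framings is $G_l\cdot G_l=0$. This proves the claim.

\medskip
\noindent\textit{Step 5: The cover.}
Let $W=N\cup\bigcup_l\,(G_l\times D^2)\subset M$, where the product structures extend the boundary framings. A connected oriented surface of genus $g$ with two boundary circles is a double cover of $D^2$ branched at $2g+2$ points. Choose such a map $G_l\to D^2$ extending the projections $c_l^\pm\to c_l$. Its product with the identity of $D^2$ extends $N\to Q$ over the $2$-handle attached along $c_l$.

We obtain a double cover $W\to\mathbb B$. Its branch surface $F$ is the union of $F_1$ and some parallel cocores of the $2$-handles. The cocores miss $Q$, so $a$ and $b$ are still topologically dual for $F$.
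\end{proof}

\subsection{Proofs of the theorems} \

A simple branched cover of $S^3$ is \emph{ribbon fillable} if it extends to a simple cover of the $4$-ball branched along a ribbon surface. We need the following case of the relative covering theorem of Piergallini and Zuddas. They work with locally flat PL surfaces, which in this dimension is equivalent to working smoothly.

\begin{thm}[{\cite[Theorem~1.2]{PZ}}]\label{t:PZ}
Let $V$ be a compact connected oriented $4$-manifold with nonempty connected boundary. Every ribbon fillable simple $5$-fold branched cover $\partial V\to S^3$ extends to a simple $5$-fold cover $V\to B^4$ branched along a properly embedded surface.
\end{thm}

\begin{proof}[Proof of Theorems~\ref{main1} and~\ref{main2}]
Take $W\to\mathbb B$ from Proposition~\ref{p:local}, and give $F$ the monodromy $(12)$. Near $\partial\mathbb B$, add three small trivial properly embedded disks, split from $F$ and from each other, with monodromies $(23),(24),(25)$. The resulting $5$-fold cover is the boundary sum of $W$ with three balls. We identify it with $W$ by a diffeomorphism which is the identity near $A\cup B$.

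The restriction of this cover to the boundary is ribbon fillable: use the three disks and a pushed-in Seifert surface for $\partial F$ with monodromy $(12)$. Since $\partial F\neq\emptyset$, the manifold $\partial W$ is connected, and hence so is $M\setminus\Int W$. Theorem~\ref{t:PZ} extends the cover over $M\setminus\Int W$. This gives a simple $5$-fold cover $M\to S^4$ along a closed surface $\Sigma$.

The systems $a$ and $b$ are topologically dual for $\Sigma$, and the spheres over them are $A$ and $B$. So the induced covers along $\Sigma_a$ and $\Sigma_b$ are $X_0$ and $X_1$. We have an $n$-presentation over $S^4$.

Apply Lemma~\ref{l:unique}, and set $\Sigma_0=\Sigma_a$ and $\Sigma_1=\Sigma_b$. Proposition~\ref{p:distance} and the definition of $n$ give Theorem~\ref{main1}. For Theorem~\ref{main2}, apply Lemma~\ref{l:conn} before Lemma~\ref{l:unique}. Then $\Sigma_0$ and $\Sigma_1$ are connected, because their common stabilization $\Sigma$ is.
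\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The surfaces of Theorem~\ref{main2} satisfy $s(X_0,X_1)\le d(\Sigma_0,\Sigma_1)$ for every pair, exceptional or not, which proves (1). For (2), suppose that the surfaces of Theorem~\ref{main1} are smoothly isotopic in $\#m(\sss)$. By Lemma~\ref{l:stab}, their unique simply-connected simple $5$-fold covers there are $X_i\#5m(\sss)$, so these two manifolds are diffeomorphic.
\end{proof}

\end{document}
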